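\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ind}{Ind}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\title{\bf An elementary proof of the equivariant Riemann-Roch theorem for curves over perfect fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the equivariant Riemann-Roch formula of
Fischbacher-Weitz and K\"ock for weakly ramified covers of curves over
perfect fields, with integral coefficients and including the existence
of the ramification module. The formula is obtained by averaging over
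a filtration of $\cO_X\otimes_k k[G]$, and its local terms are
identified with quotients of fractional ideals. The proof uses no
fixed point formula, no Brauer characters and no extension of the base
field, and it does not assume the algebraically closed case.
\end{abstract}

\section*{Introduction}

Let a finite group $G$ act faithfully on a smooth, projective,
geometrically irreducible curve $X$ over a perfect field $k$. The
equivariant Riemann-Roch problem asks for the class
\[
\chi(G,X,\cE)=[H^0(X,\cE)]-[H^1(X,\cE)]
\]
of a locally free $G$-sheaf $\cE$ in the Grothendieck group $K_0(G,k)$
of finitely generated $k[G]$-modules. The most useful answers are
those in the subgroup $K_0(k[G])$ generated by the projective modules,
because a projective module is determined by its class.

The subject began with Chevalley and Weil \cite{CW}. Over
algebraically closed fields it was developed by Ellingsrud and
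L\o nsted \cite{EL}, by Kani \cite{Ka} and Nakajima \cite{Na} for tame
covers, by Borne \cite{Bo1,Bo2}, and by K\"ock \cite{Ko} for weakly
ramified covers. Fischbacher-Weitz and K\"ock \cite[Theorem~3.4]{FK}
treated weakly ramified covers over any perfect field. For suitable
divisors $D$ they write $\chi(G,X,\cL(D))$ as an integral combination
of the regular representation, a projective ``ramification module''
$N_{G,X}$, and modules induced from projective modules $W_{P,d}$ over
the decomposition groups. Both $N_{G,X}$ and $W_{P,d}$ are defined by
dividing a known module by an integer, so their existence is part of
the result.

The proof in \cite{FK} descends the formula from $\bar k$ by comparing
Grothendieck groups, and then deduces the existence of $W_{P,d}$ from
the global formula by induction on $d$. The case of $\bar k$ is taken
from \cite{Ko}. There it rests on the Lefschetz fixed point formula
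and Brauer characters, on an integral normal basis theorem proved with
Tate cohomology and a theorem of Swan, and on Chinburg's construction
of perfect complexes \cite{Ch}. Kim, Tan, Trihan and Tsoi \cite{KTTT}
have extended the formula to certain sheaves of higher rank. They too
use Brauer characters and the theorems of K\"ock and Chinburg, and
they refer to \cite{FK} for integrality. For Riemann surfaces, Arapura
\cite{Ar} has given a proof by residues of connections.

In this paper we prove the whole theorem directly over $k$, using only
the textbook facts listed in Section~\ref{prelim}.

Section~\ref{average} contains the main idea. The sheaf
$\cO_X\otimes_k k[G]$ has free cohomology. It is also filtered by
sheaves $\cL(D_1),\dots,\cL(D_{|G|})$, and at each point the
coefficients of the $D_i$ are equidistributed modulo the tame
ramification index. The differences between the Euler characteristics
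of divisors are easy to compute, so this single relation determines all
of them up to multiples of $[k[G]]$. The ingredients are classical.
For the description of $G$-sheaves on curves by equivariant divisors,
and for difference formulae, see Borne \cite{Bo1,Bo2}. The filtration
comes from the Galois resolvent map, whose cokernel Chase \cite{Cha}
related to ramification in number fields. We do not know of an earlier
proof of the formula by this averaging.

In Section~\ref{main-section} we prove the main theorem,
Theorem~\ref{main}. Here the point is that, with $q$ the order of the
wild inertia group at $P$, one can simply take
\[
W_{P,d}=\fm_P^{\,1-(d+1)q}/\fm_P^{\,1-dq}.
\]
This gives a local proof of the existence of $W_{P,d}$ in all cases;
in \cite[Proposition~3.5]{FK} such a proof is given in two tame
situations. That these quotients are free over the wild inertia group
goes back to Ullom \cite{Ul}. We prove it by the trace argument of
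Johnston \cite[\S5]{Jo}, with Lagrange interpolation in place of the
different. The projectivity of $W_{P,d}$ then yields that of the
cohomology in a few lines.

Section~\ref{variants}, which is not needed for the main theorem,
derives the two variants for higher rank that are stated in
\cite[\S4]{FK}.

\section{Preliminaries}\label{prelim}

Let $X$, $G$ and $k$ be as above, let $p\ge0$ be the characteristic of
$k$, and put $n=|G|$. We write $K$ for the function field of $X$,
$\pi:X\to Y=X/G$ for the projection, and $g_X,g_Y$ for the genera.
All points are closed points, and $\deg P=[k(P):k]$. We fix a set
$\tilde Y\subset X$ containing exactly one point of each fibre of $\pi$.

For $P\in X$ let $v_P$ be the valuation, $\fm_P$ the maximal ideal,
$G_P$ the stabilizer, and $G_{P,s}$ the subgroup of $G_P$ acting
trivially on $\cO_{X,P}/\fm_P^{s+1}$. Put
\[
I_P=G_{P,0},\quad e_P=|I_P|,\quad e_P^w=|G_{P,1}|,\quad
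e_P^t=e_P/e_P^w,\quad f_P=[k(P):k(\pi(P))].
\]
The cover is \emph{weakly ramified} if all $G_{P,2}$ are trivial, and
\emph{tamely ramified} if all $G_{P,1}$ are. For $a\in\ZZ$ we set
\[
L_P^a=\fm_P^a/\fm_P^{a+1}=(\fm_P/\fm_P^2)^{\otimes a}.
\]
We use the following standard facts. If $p=0$, a $p$-group means the
trivial group.

\medskip\noindent\emph{Galois theory.}
For a finite Galois extension with group $\Gamma$ and basis $(a_i)$,
the matrix $(\sigma(a_i))_{\sigma\in\Gamma,\,i}$ is invertible. The
extension has a normal basis; in particular $K$ is a free
$k[G]$-module.

\medskip\noindent\emph{Representations} (see \cite{CR} or \cite{Se2}).
The Krull-Schmidt theorem holds for finitely generated modules over
group algebras. The groups $K_0(G,k)$ and $K_0(k[G])$ are free on the
simple and on the indecomposable projective modules, respectively. The
Cartan map $K_0(k[G])\to K_0(G,k)$ is injective, and we treat it as an
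inclusion. A module is projective if it is projective over a subgroup
whose index is invertible in $k$. In characteristic $p$, the
augmentation ideal of a $p$-group is nilpotent, so every nonzero
module over such a group has a nonzero fixed vector. The projective
cover $\Cov(V)$ of a $k[I_P]$-module $V$ is the projective
$k[I_P]$-module, unique up to isomorphism, having a surjection to $V$
under which no proper submodule maps onto $V$.

\medskip\noindent\emph{Ramification} (see \cite[Chapters I and IV]{Se1}).
The extension $k(P)/k(\pi(P))$ is Galois with group $G_P/I_P$. The
fibre of $\pi$ through $P$ is the orbit of $P$ and has $n/(e_Pf_P)$
points. If $\tau$ is a local parameter at $P$, then $\sigma\in I_P$
lies in $G_{P,s}$ if and only if $v_P(\sigma\tau-\tau)\ge s+1$. The
group $G_{P,1}$ is a $p$-group, and it is the kernel of the character
$I_P\to k(P)^\times$ afforded by $L_P^1$. Hence $e_P^t$ is invertible
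in $k$, and
\begin{equation}\label{period}
L_P^a\cong L_P^b\ \text{ over }k(P)[I_P]
\quad\Longleftrightarrow\quad a\equiv b \bmod e_P^t .
\end{equation}
Moreover $k(P)[I_P/G_{P,1}]\cong\bigoplus_{a\bmod e_P^t}L_P^a$.
Inducing a composition series of $k(P)[G_{P,1}]$ to $I_P$, we get
\begin{equation}\label{regular}
[k(P)[I_P]]=e_P^w\sum_{a\bmod e_P^t}[L_P^a]
\qquad\text{in }K_0(I_P,k(P)).
\end{equation}

\medskip\noindent\emph{Curves} (see \cite[Chapters 1 and 3]{St}).
For a divisor $D$ on $X$, the ordinary Euler characteristic of
$\cL(D)$ is $1-g_X+\deg D$, and $H^1(X,\cL(D))=0$ if $\deg D>2g_X-2$.
If $\pi$ is weakly ramified, the formulae of Hurwitz and Hilbert give
\begin{equation}\label{hurwitz}
1-g_X=n(1-g_Y)-\frac12\sum_{P\in X}(e_P+e_P^w-2)\deg P .
\end{equation}

\medskip
For an equivariant (that is, $G$-invariant) divisor $D=\sum n_PP$ we
abbreviate $\chi(G,X,\cL(D))$ to $\chi(D)$. If $D'$ arises from $D$ by
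adding $b\ge0$ to the coefficients along the orbit of $P$, then the
cohomology sequence of $\cL(D)\subset\cL(D')$ shows that
\begin{equation}\label{step}
\chi(D')-\chi(D)=
\bigl[\Ind_{G_P}^G\bigl(\fm_P^{-n_P-b}/\fm_P^{-n_P}\bigr)\bigr].
\end{equation}

The next lemma is a form of Galois descent. Special cases appear in
\cite[Proposition~3.6]{FK}.

\begin{lemma}\label{descent}
Let $V$ be a $k(P)$-vector space with a semilinear action of $G_P$.
Then $\Ind_{I_P}^{G_P}V\cong\bigoplus^{f_P}V$ as $k[G_P]$-modules.
\end{lemma}

\begin{proof}
Let $(a_i)$ be a basis of $k(P)$ over $k(\pi(P))$. Since $I_P$ acts
$k(P)$-linearly, $\sigma\otimes v\mapsto(\sigma(a_iv))_i$ is a
well-defined $k[G_P]$-linear map
$k[G_P]\otimes_{k[I_P]}V\to\bigoplus^{f_P}V$. If the $\sigma_j$
represent $G_P/I_P$, it sends $\sum_j\sigma_j\otimes v_j$ to
$\bigl(\sum_j\sigma_j(a_i)\,\sigma_j(v_j)\bigr)_i$. It is bijective
because the matrix $(\sigma_j(a_i))$ is invertible.
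\end{proof}

\section{An averaging argument}\label{average}

In this section the ramification of $\pi$ is arbitrary. We compute in
the $\QQ$-vector space
\[
A=(K_0(G,k)\otimes\QQ)\big/\,\QQ\cdot[k[G]].
\]
An element of $K_0(G,k)\otimes\QQ$ is determined by its image in $A$
and its dimension.

Let $w_P(a)\in A$ be the class of $\Ind_{G_P}^GL_P^{-a}$. By
Lemma~\ref{descent}, $f_Pw_P(a)$ is the class of
$\Ind_{I_P}^GL_P^{-a}$. So $w_P$ has period $e_P^t$ by \eqref{period}.
Its sum over a period is zero by \eqref{regular}, since
$\Ind_{I_P}^Gk(P)[I_P]$ is a free $k[G]$-module. Therefore the
function $S_P:\ZZ\to A$ defined by
\[
S_P(0)=0,\qquad S_P(a)-S_P(a-1)=w_P(a)
\]
also has period $e_P^t$. In particular $S_P=0$ for almost all $P$.
Writing $t=e_P^t$, the mean value of $S_P$ is
\begin{equation}\label{mean}
\bar S_P=\frac1t\sum_{a=0}^{t-1}S_P(a)
=\frac1t\sum_{b=1}^{t-1}(t-b)\,w_P(b)
=\frac1t\sum_{d=1}^{t-1}d\,w_P(-d).
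\end{equation}

\begin{prop}\label{weak}
For every equivariant divisor $D=\sum n_PP$ we have
\[
\chi(D)=\sum_{P\in\tilde Y}\bigl(S_P(n_P)-\bar S_P\bigr)
\qquad\text{in }A.
\]
\end{prop}

\begin{proof}
Repeated use of \eqref{step} with $b=1$ gives
\begin{equation}\label{difference}
\chi(D)=\chi(0)+\sum_{P\in\tilde Y}S_P(n_P)\qquad\text{in }A,
\end{equation}
so we only have to find $\chi(0)$.

Let $G$ act diagonally on $\cF=\cO_X\otimes_kk[G]$. The modules
$H^j(X,\cF)=H^j(X,\cO_X)\otimes_kk[G]$ are free, so $\chi(G,X,\cF)=0$
in $A$. If $a_1,\dots,a_n$ is a basis of $K$ over $K^G$, then the
$G$-invariant elements $b_i=\sum_{\sigma\in G}\sigma(a_i)\otimes\sigma$
form a $K$-basis of the generic stalk $K\otimes_kk[G]$. Put
\[
\cF_i=\cF\cap(Kb_1+\dots+Kb_i).
\]
Taking the coefficient of $b_i$ identifies $\cF_i/\cF_{i-1}$
equivariantly with a nonzero coherent $G$-stable subsheaf of the
constant sheaf $K$, that is, with $\cL(D_i)$ for an equivariant
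divisor $D_i=\sum n_{P,i}P$. Thus $\sum_{i=1}^n\chi(D_i)=0$ in $A$.

As the quotients $\cL(D_i)$ are locally free, the $\cF_i$ induce a
filtration of the fibre $\cF_P/\fm_P\cF_P=k(P)[G]$ with quotients
$L_P^{-n_{P,i}}$. This fibre is free over $k(P)[I_P]$. By
\eqref{period} and \eqref{regular}, every residue class modulo $e_P^t$
therefore occurs equally often among $n_{P,1},\dots,n_{P,n}$.
Averaging \eqref{difference} over $D_1,\dots,D_n$ now gives
$0=\chi(0)+\sum_{P\in\tilde Y}\bar S_P$.
\end{proof}

\section{The Riemann-Roch formula with projective modules}
\label{main-section}

In this section $\pi$ is weakly ramified. For $P\in X$ and $d\in\ZZ$
we define the $k[G_P]$-module
\[
W_{P,d}=\fm_P^{\,1-(d+1)e_P^w}\big/\fm_P^{\,1-de_P^w}.
\]

\begin{prop}\label{local}
We have $e_P^w\equiv1\bmod e_P^t$, and
\[
\Ind_{I_P}^{G_P}\Cov(L_P^{-d})\cong\bigoplus^{f_P}W_{P,d}.
\]
In particular, $W_{P,d}$ is a projective $k[G_P]$-module.
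\end{prop}

\begin{proof}
Write $W=W_{P,d}$, $U=G_{P,1}$ and $q=|U|$. As $k(P)/k$ is separable,
Hensel's lemma shows that $\cO_{X,P}/\fm_P^q$ has a unique subfield
$\lambda\supset k$ mapping isomorphically onto $k(P)$. By uniqueness
it is $G_P$-stable. So $W$ is a vector space of dimension $q$ over
$\lambda=k(P)$ on which $G_P$ acts semilinearly. In view of
Lemma~\ref{descent}, it remains to prove the congruence and to show
that $W\cong\Cov(L_P^{-d})$ over $k[I_P]$.

Let $\tau$ be a local parameter at $P$, let
$T=\sum_{\sigma\in U}\sigma\in k[U]$, and put
\[
x=\prod_{1\ne\sigma\in U}\frac{\tau}{\tau-\sigma\tau},
\qquad z=\prod_{\sigma\in U}\sigma\tau .
\]
Weak ramification means that $v_P(\tau-\sigma\tau)=2$ for
$1\ne\sigma\in U$, so $v_P(x)=1-q$. Also $Tx=1$, as one sees by
comparing leading coefficients in Lagrange's interpolation formula for
the polynomial $Z^{q-1}$ at the $q$ points $\sigma\tau$. The element
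$z$ is $U$-invariant of valuation $q$. Hence $xz^{-d}$ defines an
element $y\in W$, and $Ty$, being the class of $z^{-d}$, is nonzero.

The map $\lambda[U]\to W$, $u\mapsto uy$, is injective: otherwise its
kernel would contain a nonzero $U$-fixed vector, and hence $T$. By
dimension it is bijective. So $W$ is free over $k[U]$, and therefore
projective over $k[I_P]$.

Let $J$ be the augmentation ideal of $k[U]$. Since
$W\cong\lambda[U]$, the $\lambda[I_P]$-linear map $T:W\to W$ has
kernel $JW$ and image $\lambda\,Ty=L_P^{-dq}$. On the other hand, $U$
acts trivially on the one-dimensional quotient $L_P^{1-(d+1)q}$ of
$W$. Hence
\[
L_P^{1-(d+1)q}\cong W/JW\cong L_P^{-dq}\qquad\text{over }\lambda[I_P].
\]
By \eqref{period} this gives $q\equiv1\bmod e_P^t$, and then
$W/JW\cong L_P^{-d}$. As $J$ is nilpotent, no proper
$k[I_P]$-submodule of $W$ maps onto $W/JW$. Thus
$W\cong\Cov(L_P^{-d})$.
\end{proof}

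We call a divisor $D=\sum n_PP$ \emph{admissible} if it is equivariant
and $n_P\equiv-1\bmod e_P^w$ for all $P$. An example is
$E=\sum(e_P^w-1)P$.

\begin{prop}\label{projective}
If $D$ is admissible, then $\chi(D)\in K_0(k[G])$.
\end{prop}

\begin{proof}
By \eqref{step}, adding $e_P^w$ to the coefficients along the orbit of
$P$ changes $\chi(D)$ by the class of a projective module
$\Ind_{G_P}^GW_{P,d}$. So we may assume that $\deg D>2g_X-2$. Then
$H^1(X,\cL(D))=0$, and the sequence
\[
0\to H^0(X,\cL(D))\to K\to
\bigoplus_{P\in\tilde Y}\Ind_{G_P}^G\bigl(K/\fm_P^{-n_P}\bigr)\to0
\]
is exact. The module $K/\fm_P^{-n_P}$ is the union of its submodules
$\fm_P^{-n_P-je_P^w}/\fm_P^{-n_P}$ for $j\ge0$. The successive
quotients are projective modules $W_{P,d}$, so $K/\fm_P^{-n_P}$ is
isomorphic to their direct sum and is projective. Hence the sequence
splits, and $H^0(X,\cL(D))$ is a direct summand of the free
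$k[G]$-module $K$.
\end{proof}

Parts (a) and (c) of the next theorem are \cite[Theorem~3.4]{FK}.
Part (b), together with the case $D=E$ of (c), is
\cite[Theorem~3.3]{FK}.

\begin{theorem}[Equivariant Riemann-Roch formula]\label{main}
Suppose that $\pi$ is weakly ramified.
\begin{enumerate}
\item[(a)] For all $P\in X$ and $d\in\ZZ$ there is, up to isomorphism,
exactly one projective $k[G_P]$-module $W$ with
$\Ind_{I_P}^{G_P}\Cov((\fm_P/\fm_P^2)^{\otimes(-d)})\cong
\bigoplus^{f_P}W$, namely $W=W_{P,d}$.
\item[(b)] There is, up to isomorphism, exactly one projective
$k[G]$-module $N_{G,X}$ with
\[
\bigoplus^nN_{G,X}\cong
\bigoplus_{P\in X}\ \bigoplus_{d=1}^{e_P^t-1}\ \bigoplus^{e_P^wd}
\Ind_{I_P}^G\Cov((\fm_P/\fm_P^2)^{\otimes d}).
\]
\item[(c)] Let $D=\sum n_PP$ be admissible, and define integers $l_P$
and $m_P$ by $n_P=(e_P^w-1)+(l_P+m_Pe_P^t)e_P^w$ and
$0\le l_P<e_P^t$. Then, in $K_0(k[G])$,
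\begin{multline}\label{formula}
\chi(G,X,\cL(D))=-[N_{G,X}]
+\sum_{P\in\tilde Y}\sum_{d=1}^{l_P}[\Ind_{G_P}^GW_{P,d}]\\
+\Bigl(1-g_Y+\sum_{P\in\tilde Y}m_P\deg\pi(P)\Bigr)[k[G]].
\end{multline}
\end{enumerate}
\end{theorem}

\begin{proof}
Both uniqueness statements follow from the Krull-Schmidt theorem, so
(a) follows from Proposition~\ref{local}. Let $M$ be the right-hand
side in (b). We first prove \eqref{formula} in $K_0(G,k)\otimes\QQ$
with $\frac1n[M]$ in place of $[N_{G,X}]$.

The $n/(e_Pf_P)$ points in the orbit of $P$ contribute isomorphic
summands to $M$. Hence (a) gives
\begin{equation}\label{M}
\frac1n[M]=\sum_{P\in\tilde Y}\frac1{e_P^t}
\sum_{d=1}^{e_P^t-1}d\,[\Ind_{G_P}^GW_{P,-d}].
\end{equation}
Filtering $W_{P,d}$ by the powers of $\fm_P$ and using
$e_P^w\equiv1\bmod e_P^t$, we find that the class of
$\Ind_{G_P}^GW_{P,d}$ in $A$ is
\[
S_P((d+1)e_P^w-1)-S_P(de_P^w-1)=S_P(d)-S_P(d-1)=w_P(d).
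\]
So by \eqref{mean} and \eqref{M}, the right-hand side of
\eqref{formula} has image $\sum_{P\in\tilde Y}(S_P(l_P)-\bar S_P)$ in
$A$. As $l_P\equiv n_P\bmod e_P^t$, this is the image of $\chi(D)$ by
Proposition~\ref{weak}.

Next we compare dimensions. The dimension of $\Ind_{G_P}^GW_{P,d}$ is
$\sum_Qe_Q^w\deg Q$, and $n\deg\pi(P)=\sum_Qe_Q\deg Q$, where $Q$ runs
through the orbit of $P$. So the right-hand side of \eqref{formula}
has dimension
\[
n(1-g_Y)+\sum_{P\in X}
\Bigl(-\frac{e_P-e_P^w}{2}+l_Pe_P^w+m_Pe_P\Bigr)\deg P .
\]
The bracket equals $n_P-\frac12(e_P+e_P^w-2)$. By \eqref{hurwitz} the
total is $1-g_X+\deg D$, which is the dimension of $\chi(D)$. This
proves \eqref{formula} with $\frac1n[M]$ in place of $[N_{G,X}]$.

For $D=E$ the formula reads $\frac1n[M]=(1-g_Y)[k[G]]-\chi(E)$, and
this lies in $K_0(k[G])$ by Proposition~\ref{projective}. So $n$
divides the multiplicity of each indecomposable summand of the
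projective module $M$. This proves (b), and with it (c).
\end{proof}

\section{Two variants for higher rank}\label{variants}

Let $\cE$ be a locally free $G$-sheaf of rank $r$ on $X$, with fibres
$\cE(P)=\cE_P/\fm_P\cE_P$. By Galois descent its generic stalk has a
$G$-invariant $K$-basis. As in the proof of Proposition~\ref{weak}, we
obtain a filtration of $\cE$ with quotients $\cL(D_1),\dots,\cL(D_r)$,
where $D_i=\sum n_{P,i}P$ is equivariant, and an induced filtration of
$\cE(P)$ with quotients $L_P^{-n_{P,i}}$.

The first variant corresponds to \cite[Theorem~4.1]{FK}. We define
$l_{P,i}$ with the opposite sign in the exponent, as is needed for
agreement with Theorem~\ref{main} in rank one.

\begin{theorem}
Suppose that $\pi$ is tamely ramified, and write
$\cE(P)\cong\bigoplus_{i=1}^rL_P^{-l_{P,i}}$ over $k(P)[I_P]$, with
$0\le l_{P,i}<e_P$. Then $\chi(G,X,\cE)$ lies in $K_0(k[G])$, and
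\[
\chi(G,X,\cE)\equiv-r[N_{G,X}]+\sum_{P\in\tilde Y}\sum_{i=1}^r
\sum_{d=1}^{l_{P,i}}[\Ind_{G_P}^GW_{P,d}]\mod\ZZ\cdot[k[G]].
\]
\end{theorem}

\begin{proof}
All $D_i$ are admissible. For each $P$, the $l_{P,i}$ are, up to
order, the residues of the $n_{P,i}$ modulo $e_P$. Now add the
formulae \eqref{formula} for $D_1,\dots,D_r$.
\end{proof}

The second variant is \cite[Theorem~4.2]{FK}; for algebraically closed
$k$ it is \cite[Theorem~3.1]{Ko}.

\begin{theorem}
For arbitrary ramification we have in $K_0(G,k)$
\[
n\,\chi(G,X,\cE)=C\,[k[G]]-\sum_{P\in X}e_P^w\sum_{d=1}^{e_P^t-1}
d\,\bigl[\Ind_{I_P}^G\bigl(\cE(P)\otimes_{k(P)}L_P^d\bigr)\bigr],
\]
where $C=r(1-g_X)+\deg\cE+\frac r2\sum_{P\in X}(e_P^t-1)\deg P$.
\end{theorem}

\begin{proof}
Both sides are additive along the filtration, so we may assume that
$\cE=\cL(D)$. The double sum has dimension
$\frac n2\sum_P(e_P^t-1)\deg P$, so the two sides have the same
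dimension. By Lemma~\ref{descent}, the image of the double sum in $A$ is
\[
n\sum_{P\in\tilde Y}\frac1{e_P^t}\sum_{d=1}^{e_P^t-1}d\,w_P(n_P-d)
=n\sum_{P\in\tilde Y}\bigl(\bar S_P-S_P(n_P)\bigr);
\]
the equality is the computation \eqref{mean}, applied to the function
$a\mapsto S_P(n_P+a)-S_P(n_P)$. By Proposition~\ref{weak} this is the
image of $-n\chi(D)$.
\end{proof}

\end{document}
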